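# Absence of a gap above the Goldstone mode of the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian time dependent variational principle (TDVP) of Guaita *et al.* predicts a gap between the Goldstone mode of the Bose-Hubbard superfluid and the 2-particle continuum. They ask whether this gap survives when more quasiparticles are included. We prove that it does not, without expanding in the coupling. First, for every repulsion and almost every chemical potential, the exact excitation spectrum of a superfluid ground state is the whole region above a subadditive Lipschitz edge. At zero momentum it is $[0,\infty)$. Second, in the same parameter range, no isolated nondegenerate branch is visible in both the particle and the hole spectral function. Third, we prove a soft phonon theorem at every chemical potential in dimensions $d\ge2$. It excludes a phonon line followed by a gap, however small, in the joint response to density and 1-particle probes, or to density and energy probes.

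## I. Introduction

Repulsive bosons in an optical lattice are modelled by the Bose-Hubbard Hamiltonian

$$\hat H=-\sum_{\langle x,y\rangle}(\hat b_x^\dagger\hat b_y+\hat b_y^\dagger\hat b_x)+\frac U2\sum_x\hat n_x(\hat n_x-1)-\mu\sum_x\hat n_x ,\tag{1}$$

where $x\in\mathbb Z^d$, $\hat n_x=\hat b_x^\dagger\hat b_x$ and $U>0$. In the superfluid phase, the symmetry generated by $\hat N=\sum_x\hat n_x$ is broken. The resulting Goldstone mode and the Higgs amplitude mode have been studied with Bogoliubov theory [1], the Gutzwiller ansatz [2] and modulation spectroscopy [3].

Guaita, Hackl, Shi, Hubig, Demler and Cirac [4] computed the interacting 1- and 2-particle spectrum by linearizing the TDVP on all Gaussian states. Near zero momentum they found an isolated Goldstone branch, then a gap $E_{\rm Higgs}$, and then a continuum, whose lower edge they proposed as the Higgs mode. For some parameters they also found an isolated doublon branch. They singled out the fate of the gap in the presence of three or more quasiparticles as their main open question.

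Earlier work suggests that the gap is spurious. Pair states have long been known to produce unphysical gaps [5,6]. Perturbation theory [7] and effective field theory [8] predict a two-phonon continuum at low frequency, and Monte Carlo data show a Higgs resonance of finite width [9]. These approaches rely on expansions or on numerical analytic continuation.

The rigorous results that we know do not decide the question. Goldstone theorems and sum rules [10,11] control the lowest excitations, but not a gap above them. The spectrum is known to be additive for bounded spins [12], and subadditivity of its edge was conjectured for the continuum Bose gas [13]. Additivity also does not tell us whether a given probe sees the continuum.

We work with the exact model in infinite volume. First, we determine the shape of its spectrum (Theorem 1). Second, we show that particle and hole probes cannot share an isolated nondegenerate branch (Theorem 2). Third, we exclude the predicted gap for specified pairs of probes, including the density and 1-particle probes of [4] (Theorem 3). As in [4], being in the superfluid phase is an assumption. We do not locate the phase boundary.

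Section II introduces the ground states and our tools. Section III treats the spectrum and Section IV the response functions. Section V compares the results with other methods, and Section VI lists what remains open. The longer proofs are in Appendices A–E.

## II. Exact ground states

### A. Ground states and their excitations

A *state* is a consistent family of density matrices for finite sets of sites, in which every $\hat n_x$ has finite moments of all orders. Let $e(\mu)$ be the infimum of the energy per site over periodic states. A *ground state* is a translation invariant state that attains it. It is *ergodic* if it is not a mixture of other translation invariant states. Limits of finite-volume ground states on tori are mixtures of ergodic ground states (Appendix D).

We fix an ergodic ground state and write $\rho=\langle\hat n_0\rangle$ and $\beta=\langle\hat b_0\rangle$. A phase rotation makes $\beta\ge0$. The state is *superfluid* if $\beta>0$.

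An operator has *charge* $j$ if it changes the particle number by $j$. A *local operator* is a finite sum of operators of definite charge, each acting on finitely many sites and bounded by a polynomial in their occupation numbers. We write $A_x$ for the translate of $A$ by $x$.

The Hilbert space of excitations is the GNS space [14], spanned by the vectors $A\Omega$ with $A$ local. Energy and momentum act by

$$\hat HA\Omega=[\hat H,A]\Omega,\qquad e^{-i\hat Px}A\Omega=A_x\Omega .$$

By ergodicity, the only translation invariant vectors are the multiples of $\Omega$. Put $\|\psi\|_p=\|(\hat H+1)^p\psi\|$, and let $\mathcal D$ be the space on which all these norms are finite.

**Lemma 1.** *The operator $\hat H$ is non-negative and essentially self-adjoint. The vectors $A\Omega$, with $A$ a polynomial in the $\hat b_x,\hat b_x^\dagger$, are dense in $\mathcal D$ in every norm $\|\cdot\|_p$. For such $A$ and for $\psi\in\mathcal D$,*

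$$\|\hat H^pA\Omega\|\le C_A^{p+1}(2p)!,\qquad \|(\hat n_x+1)^{p/2}\psi\|\le C_p\|\psi\|_p .\tag{2}$$

*The constants do not depend on $x$ or on the ground state.*

### B. Almost local operators

Let $A(t)=e^{it\hat H}Ae^{-it\hat H}$. Take products of operators $\hat b_{x_i}(t_i)$ and $\hat b^\dagger_{x_i}(t_i)$, and integrate them against complex measures in the $(x_i,t_i)$ that have all absolute moments. The linear span of the results is a $*$-algebra $\mathcal A$ of operators on $\mathcal D$. It is closed under $\mathcal L=[\hat H,\cdot\,]$.

**Lemma 2.** *Every $A\in\mathcal A$ of definite charge has local approximants $A^R$ of the same charge, supported in $[-R,R]^d$. For all $j,m$ there are $p,C$ such that*

$$\|(A-A^R)\psi\|_j+\|(A-A^R)^\dagger\psi\|_j\le CR^{-m}\|\psi\|_p .$$

The proof uses the occupation cutoff familiar from bosonic Lieb-Robinson bounds [15]. We control its error by the energy bound in (2). Related low-energy bounds are used for lattice $\phi^4$ theory in [16].

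By Lemma 2, the commutators $[A,B_x]$ and $[A_x,[B,C_y]]$ decay faster than any power in $x$ and $y$. The sum $[\hat N,A]:=\sum_x[\hat n_x,A]$ multiplies each charge component of $A$ by its charge. Likewise $\sum_x[\hat h_x,A]=\mathcal LA$, where

$$\hat h=-\sum_{i=1}^d(\hat b_0^\dagger\hat b_{e_i}+\text{H.c.})+\frac U2\hat n_0(\hat n_0-1)-\mu\hat n_0$$

is the energy density.

A *filter* is a smooth function $F(k,\omega)$ on the Brillouin zone times $\mathbb R$, with $\partial_\omega F$ of compact support. We can write $F/(1+\omega^2)=\sum_x\int dt\,f(x,t)e^{i(\omega t-kx)}$ with $f$ bounded and rapidly decreasing. Define

$$A[F]=(1+\mathcal L^2)\sum_x\int dt\,f(x,t)A_x(t)\in\mathcal A .$$

Then $A[F]\Omega=F(\hat P,\hat H)A\Omega$, and $A[F]^\dagger$ is $A^\dagger$ filtered by $\overline{F(-k,-\omega)}$. Fourier transformation shows, as in [12], that $A[F]$ transfers only momenta and energies in $\operatorname{supp}F$.

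Let $E$ be the joint spectral resolution of $(\hat P,\hat H)$. We set

$$Z_{AB}(dk,d\omega)=\langle A\Omega|E(dk,d\omega)|B\Omega\rangle,\qquad Z_A=Z_{AA}.$$

For a filter $f(\omega)$, define $\varrho_{AB}[f](k)=\sum_xe^{ikx}\langle[A^\dagger,B[f]_x]\rangle$. Inserting $E$ into the two terms of the commutator gives

$$\varrho_{AB}[f](k)\frac{d^dk}{(2\pi)^d}=\int f(\omega)Z_{AB}(dk,d\omega)-\int f(-\omega)Z_{B^\dagger A^\dagger}(-dk,d\omega).\tag{3}$$

By Lemma 2, *$\varrho_{AB}[f]$ is a smooth function of $k$*, even in a gapless state.

We fix a smooth even cutoff $0\le\chi\le1$ that is supported in $(-1,1)$ and equals one on $[-\frac12,\frac12]$. We write $\chi_\eta(\omega)=\chi(\omega/\eta)$.

### C. Ground state properties

We define the compressibility by

$$\kappa=\liminf_{\delta\to0}\frac{2e(\mu)-e(\mu+\delta)-e(\mu-\delta)}{\delta^2}.$$

The function $e$ is concave, so it is twice differentiable almost everywhere. Hence *for every $U$ and $d$, we have $\kappa<\infty$ at almost every $\mu$.*

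**Lemma 3.** *If $\kappa<\infty$, every Hermitian $G\in\mathcal A$ satisfies*

$$|\langle[\hat N,G]\rangle|^2\le\kappa D(G),\qquad D(G)=\sum_x\langle[G,[\hat H,G_x]]\rangle .\tag{4}$$

*If also $\beta>0$, then $\kappa>0$ and*

$$\varrho_{\hat b^\dagger\hat b^\dagger}[\omega\chi_\eta^2](0)\ge\beta^2/\kappa\qquad\text{for every }\eta>0.\tag{5}$$

This is a zero-momentum form of the Bogoliubov inequality [10]. We call $C\in\mathcal A$ an *annihilator* if $C\Omega=0$. Applying (4) to annihilators filtered to low frequency gives the next lemma.

**Lemma 4.** *If $\kappa<\infty$, each charge component of an annihilator is an annihilator.*

A squeezed Gaussian state is annihilated by $u_k\hat b_k-v_k\hat b_{-k}^\dagger$ for $k\neq0$, but by neither term alone. Lemma 4 says that the exact ground state obeys no relation of this type, even after an arbitrary almost local dressing.

## III. Quasiparticle excitations

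### A. Excitation spectrum

Let $\Sigma$ be the joint spectrum of $(\hat P,\hat H)$. Its lower edge is $\omega_0(k)=\inf\{\omega:(k,\omega)\in\Sigma\}$.

**Theorem 1.** *Let $d\ge1$ and $U>0$.*

*(a) The spectrum is additive: $\Sigma+\Sigma\subset\Sigma$.*

*(b) Let $\beta>0$. Assume that $\kappa<\infty$, or that $\Omega$ spans the kernel of $\hat H$. Then*

$$\Sigma=\{(k,\omega):\omega\ge\omega_0(k)\}.\tag{6}$$

*The edge is subadditive and Lipschitz continuous, and $\omega_0(0)=0$. With $t_k=2\sum_i(1-\cos k_i)$ and $g=2U\rho+U\operatorname{Re}\langle\hat b_0^2\rangle-\mu-2d$, it satisfies*

$$\frac{\omega_0(k)+\omega_0(-k)}2\le\sqrt{\frac{\rho}{\beta^2}\,t_k(t_k+g)} .\tag{7}$$

*(c) Let the state be inversion symmetric, with no condition on $\beta$ or $\kappa$. Then either (6) holds, or $\hat H$ has no spectrum in some interval $(0,\Delta)$. In the second case, if $\Omega$ spans the kernel of $\hat H$, all connected correlations decay faster than any power.*

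Part (a) carries the additivity argument of [12, Prop. 5.3] over to unbounded bosons. Inequality (7) is a lattice version of the sum rule bound of [10]. Its right side becomes the Bogoliubov dispersion when the coherent state expectation values are inserted.

The extra assumption in (b) rules out symmetry breaking through exact zero-energy degeneracy, which does occur in some gapped spin chains [17]. Part (c) covers one-dimensional superfluids with a nondegenerate ground state and algebraic correlations.

### B. Finite systems

**Corollary.** *Let $\kappa<\infty$. Let $\Omega_L$ be ground states of (1), with definite particle number, on tori of side $L\to\infty$. Assume that they are condensed:*

$$\liminf_{L\to\infty}L^{-2d}\sum_{x,y}\langle\hat b_x^\dagger\hat b_y\rangle_L>0 .$$

*Then for every $\omega\ge0$ there are eigenstates, with the same particle number as $\Omega_L$, whose momenta tend to $0$ and whose excitation energies tend to $\omega$.*

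The gap is therefore filled at fixed particle number, without using states from other number sectors.

### C. Higgs and doublon modes

In Gaussian TDVP, the continuum at $k=0$ starts at twice the gap of the self-consistent quadratic Hamiltonian [4]. That gap is of the kind found by Girardeau and Arnowitt [5]. The linearized equations produce a gapless collective branch, but the continuum is still built from pairs of gapped quasiparticles.

The exact spectrum also contains the sums of points on the gapless branch. By (6), it has neither a threshold at $E_{\rm Higgs}$ nor an upper edge. Any Higgs or doublon feature above $\omega_0(k)$ lies inside the continuum.

## IV. Linear response

### A. Spectral functions

For $\omega>0$, the measure $Z_V$ is the spectral response function of a probe $V\in\mathcal A$. A particular probe could be blind to most of $\Sigma$, so Theorem 1 still allows a gap in $Z_V$.

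We call $V=\hat b_0^\dagger[u]+\hat b_0[v]$ a *linear probe* if $u(k)$ and $v(k)$ are smooth and nowhere zero. Examples are the amplitude $\hat X=\hat b_0+\hat b_0^\dagger$, the phase $\hat Y=i(\hat b_0^\dagger-\hat b_0)$, and the 1-particle perturbation of [4].

**Definition.** Let $\mathcal E(k)=c|k|+o(|k|)$, with $c>0$, be smooth for small $k\ne0$. A probe $V$ has the *isolated phonon* $\mathcal E$ if, for some $r,\Delta>0$, the part of $Z_V$ in $\{|k|<r,\ \omega<\Delta\}$ is supported on the graph $\omega=\mathcal E(k)$.

The numbers $r$ and $\Delta$ may depend on $V$ and may be arbitrarily small. In the picture of [4], every probe has the same isolated phonon.

More generally, let $K$ be an open set of momenta, $I\subset(0,\infty)$ an open interval, and $\mathcal E:K\to I$ a continuous function. Its graph is an *isolated branch* for $V$ and $W$ if it carries $Z_V$ and $Z_W$ inside $K\times I$. By (3), the measures $Z_{VV},Z_{VW},Z_{WW}$ then have smooth weights $w_{VV}(k),w_{VW}(k),w_{WW}(k)$ on the branch. The branch is *simple* if $|w_{VW}|^2=w_{VV}w_{WW}$. This holds when it has one state per momentum.

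**Theorem 2.** *Let $\kappa<\infty$.*

*(a) The support of $Z_V$ is the union of the supports for the charge components of $V$. In particular, all linear probes have the same support.*

*(b) If $V$ and $W$ have different definite charges, then $w_{VV}w_{WW}=0$ on every simple isolated branch.*

*(c) If $\beta>0$, no linear probe has an isolated phonon that is simple for $\hat b_0^\dagger$ and $\hat b_0$.*

*Proof.* (a) The operator $V[F]$ is an annihilator exactly when $F$ vanishes on $\operatorname{supp}Z_V$. Now apply Lemma 4.

(b) Suppose that both weights are positive at $k_0$. Let $F$ be a narrow bump function at $(k_0,\mathcal E(k_0))$, and put $\lambda=w_{VW}/w_{VV}$. Then

$$\big\|(W[F]-V[\lambda F])\Omega\big\|^2=\int\frac{d^dk}{(2\pi)^d}\,|F(k,\mathcal E(k))|^2\Big(w_{WW}-\frac{|w_{VW}|^2}{w_{VV}}\Big)=0 .$$

Lemma 4 gives $W[F]\Omega=0$, which contradicts $w_{WW}(k_0)>0$.

(c) Suppose that there is such a phonon. By (a), it is isolated for $\hat b_0^\dagger$ and $\hat b_0$. Call their weights $w_+$ and $w_-$. Use (3) with $f=\chi_\Delta^2$ and $f=\omega\chi_\Delta^2$, together with (5). As $k\to0$, this gives

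$$w_+(k)-w_-(-k)=O(1),\qquad \mathcal E(k)w_+(k)+\mathcal E(-k)w_-(-k)\ge\beta^2/\kappa-o(1).$$

Both weights therefore diverge as $k\to0$, which contradicts (b). ∎

Part (b) holds at all momenta and energies, so it also applies to a doublon branch with both particle and hole weight.

### B. Soft phonons

The next result needs neither finite compressibility nor a simple branch. It also reaches probes that conserve the particle number.

**Theorem 3.** *Let $d\ge2$ and $\beta>0$, with any $U>0$ and any $\mu$. Suppose that the density $\hat n_0$ has an isolated phonon $\mathcal E$. Then none of the following probes has the isolated phonon $\mathcal E$:*

*(a) a linear probe;*

*(b) the energy density $\hat h$;*

*(c) the hopping $\hat b_z^\dagger\hat b_0+\hat b_0^\dagger\hat b_z$, for any sufficiently large $z$ with $\operatorname{Re}\langle\hat b_z^\dagger\hat b_0\rangle\ge\beta^2/2$.*

Infinitely many $z$ qualify in (c), because the spatial mean of $\langle\hat b_z^\dagger\hat b_0\rangle$ is $\beta^2$. In each case, either the density response or the response to the second probe has weight off the phonon line arbitrarily close to $(k,\omega)=(0,0)$.

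A modulation of the lattice depth couples to a combination of the hopping and interaction terms. The probes with isolated phonon $\mathcal E$ form a linear space. By (b), if that space contains the density, it contains such a combination for at most one ratio of the two coefficients.

The proof, in Appendix E, compares the smoothness in (3) with the kink of $|k|$. It shows that a probe with an isolated phonon cannot respond at second order to a slow phase twist. Each listed probe does respond, by a Ward identity. The idea is related to Adler's soft theorem and the Jost-Schroer theorem [18], which rely on Lorentz invariance.

## V. Relations to other methods

| Method | Multiparticle spectrum at $k=0$ | Simple isolated phonon in linear probes |
|---|---|---|
| Bogoliubov theory | starts at $0$ | yes |
| Gaussian TDVP | starts at $E_{\rm Higgs}>0$ | yes |
| Exact model ($\beta>0$, $\kappa<\infty$) | $[0,\infty)$ | no |

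**(i) Bogoliubov theory.** Its free quasiparticles give a spectrum of the shape (6). Its linear probes, however, create a single quasiparticle, which Theorem 2 excludes.

**(ii) Gaussian TDVP.** Here linear probes do couple to a continuum, but the spectrum is not additive. The same applies to the equivalent random phase approximation of [4].

**(iii) Effective field theory.** The two-phonon contributions of [7,8] agree with our results and come with predicted line shapes. Our theorems give no line shapes, but they need no hypothesis about the low-energy theory.

## VI. Discussion and outlook

The question of [4] has a negative answer.

(a) The exact superfluid spectrum has no gap above its edge. Without any assumption on the phase, Theorem 1(c) shows that no inversion symmetric ergodic ground state has a gapless branch with a gap above it.

(b) The gap is also absent from the response functions named in Theorems 2 and 3. This does not exclude a sharp phonon peak at the edge of a continuum, or a Higgs resonance inside it. Gaussian TDVP may still describe where most of the spectral weight lies.

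We have not excluded a gap for the density alone, or for the nearest-neighbor hopping modulation alone. Our response theorems also concern neighborhoods of $k=0$ rather than that single momentum. Removing these restrictions, and proving a linear lower bound on $\omega_0$, are natural next steps.

## Appendix A: Stability and moment bounds

We prove Lemma 1.

**Step 1 (local stability).** Let $A$ and $G=G^\dagger$ be finite matrices in the occupation basis of finitely many sites. At each point of a sparse sublattice, apply either $e^{isG}$ or the channel with Kraus operators $\sqrt sA$ and $(1-sA^\dagger A)^{1/2}$. The energy per site cannot decrease. To first order in $s$, this gives

$$\langle[\hat H,G]\rangle=0,\qquad\langle A^\dagger[\hat H,A]\rangle\ge0 .\tag{A1}$$

All moments are finite, so truncation extends (A1) to local operators. Thus $\hat H$ is well defined, symmetric and non-negative on the vectors $A\Omega$. We take its Friedrichs extension.

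**Step 2 (energy bound).** For $p\ge1$,

$$[\hat H,\hat b_x^p]=p\,\hat b_x^{p-1}\sum_{y\sim x}\hat b_y+p\mu\,\hat b_x^p-pU\Big(\hat n_x+\frac{p-1}2\Big)\hat b_x^p .$$

Let $\psi=A\Omega$ with $A$ local. From $\langle\hat b_x^p\psi|\hat H|\hat b_x^p\psi\rangle\ge0$ we obtain

$$U\|\hat b_x^{p+1}\psi\|^2\le|\mu|\,\|\hat b_x^p\psi\|^2+\sum_{y\sim x}\|\hat b_x^p\psi\|\,\|\hat b_x^{p-1}\hat b_y\psi\|+|\langle\hat b_x^p\psi|\hat b_x^p\hat H\psi\rangle| .\tag{A2}$$

Put $a_p(\psi)=\sup_x\|(\hat n_x+1)^{p/2}\psi\|$, which is finite. For $p=1$, the last term in (A2) is at most $a_2(\psi)\|\hat H\psi\|$. Since $a_1^2\le a_0a_2$, we get $a_2(\psi)\le C\|\psi\|_1$.

For $p\ge2$, (A2) and Hölder's inequality give

$$a_{p+1}(\psi)\le C_p\big(a_p(\psi)+a_p(\hat H\psi)\big).$$

Induction proves the second bound in (2) for these $\psi$.

**Step 3 (ground state moments).** Put $M_p=\|\hat b_0^p\Omega\|^2$, and let $f$ be the falling factorial of order $p-1$. It is nondecreasing on the non-negative integers, so $(f(\hat n_x)-f(\hat n_y))(\hat n_x-\hat n_y)\ge0$. Therefore

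$$\|\hat b_x^{p-1}\hat b_y\Omega\|^2=\langle f(\hat n_x)\hat n_y\rangle\le2\big(M_p+(p-1)M_{p-1}\big).$$

Now (A2) with $\psi=\Omega$ gives $M_{p+1}\le C(M_p+(p-1)M_{p-1})$, with $C$ depending only on $U,\mu,d$. The case $p=1$ bounds $M_1$, because $M_2\ge M_1^2-M_1$.

Hence $M_p\le C^pp!$, and $\hat n_0$ has an exponential moment. By Hölder's inequality, any product $w$ of $\ell$ creation and annihilation operators obeys

$$\|w\Omega\|^2\le\langle(\hat n_0+\ell)^\ell\rangle\le(C\ell)^\ell .\tag{A3}$$

The derivation $\mathcal L$ replaces one factor of $w$ by at most $2d+2$ terms of length at most three. So $\mathcal L^pw$ is a sum of products of length at most $\ell+2p$, whose coefficients have total modulus at most $C_\ell^{\,p}\,p!$. Together with (A3), this proves the first bound in (2).

**Step 4 (self-adjointness).** Let $\mathcal D_0$ be the space of polynomial vectors. By (A3), displacement operators act on $\mathcal D_0$ by convergent series. They generate all bounded operators on a finite set of sites, so $\mathcal D_0$ is dense.

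We now use the semi-analytic vector argument of [19]. Suppose that $\phi$ is orthogonal to $(\hat H+1)^j\mathcal D_0$, and let $\psi\in\mathcal D_0$. By (2), the function

$$s\mapsto\langle\phi|\cos(s\hat H^{1/2})(\hat H+1)^j\psi\rangle$$

is analytic in a strip around the real axis. All its derivatives vanish at $s=0$, so it vanishes identically. The spectral measure of $\hat H$ between $\phi$ and $\psi$ is then zero, and hence $\phi=0$.

Thus $\mathcal D_0$ is a core for every power of $\hat H$, and (2) extends to $\mathcal D$. The identity

$$\hat H^jA=\sum_i\binom ji(\mathcal L^iA)\hat H^{j-i}\tag{A4}$$

then shows that local operators are continuous on $\mathcal D$, uniformly in their translates. ∎

## Appendix B: Locality of the time evolution

We prove Lemma 2. We use the Lieb-Robinson bound [20] in the following form. For a nearest-neighbor Hamiltonian whose terms have norm at most $J$, and bounded operators $A,O$ on at most two sites each at distance $R$,

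$$\|[A(t),O]\|\le C\|A\|\|O\|e^{CJ|t|-R},$$

where $C$ depends only on $d$.

**Step 1 (matrix elements).** Let $M=\lceil R^{1/4}\rceil$ and $|t|\le R^{1/4}$. A bar denotes the replacement of each $\hat b_x$ by $\hat b_x\mathbb 1(\hat n_x\le M)$. Let $\bar H$ be the truncated Hamiltonian on $[-R,R]^d$. Its terms have norm at most $CM^2$.

For $A\in\{\hat b_0,\hat b_0^\dagger,\hat b_0^\dagger\hat b_0,\hat b_0\hat b_0^\dagger\}$, put $A^R(t)=e^{it\bar H}\bar Ae^{-it\bar H}$. For $\phi,\psi\in\mathcal D$ and $\psi_s=e^{-is\hat H}\psi$,

$$\frac d{ds}\langle\phi_s|A^R(t-s)|\psi_s\rangle=i\langle\phi_s|[W_1+W_2,A^R(t-s)]|\psi_s\rangle .$$

Here $W_2$ consists of the truncated bonds that cross the boundary of the box. The Lieb-Robinson bound makes its contribution exponentially small in $R$.

The Hermitian operator $W_1$ is the sum of $O(R^d)$ truncation errors. Each vanishes unless one of its sites has $\hat n_x\ge M$. By (2), for every $m$ there is $p$ with $\|W_1\psi_s\|\le CR^{-m}\|\psi\|_p$. The same holds for $A-\bar A$.

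In the two terms of the commutator, we let $W_1$ act on $\phi_s$ and on $\psi_s$ respectively. For every $m$ and some $p$, this gives

$$|\langle\phi|A(t)-A^R(t)|\psi\rangle|\le CR^{-m}\|\phi\|_p\|\psi\|_p .\tag{B1}$$

**Step 2 (norms).** Write $b=\hat b_0(t)$ and $B=\hat b_0^R(t)$. Then

$$\|(B-b)\psi\|^2=\langle\psi|B^\dagger B-b^\dagger b|\psi\rangle-2\operatorname{Re}\langle b\psi|B-b|\psi\rangle .$$

Both terms are bounded by (B1).

For the higher norms, note that $\mathcal L^iB$ is a sum of $O(R^{di})$ products of $B$ with $i$ terms of (1). These terms conserve the particle number in the box enlarged by $i$ sites, and are bounded by a quadratic polynomial in it. Hence (2) and (A4) give $\|B\psi\|_{2j}\le C_jR^{C_j}\|\psi\|_{p_j}$.

We interpolate using $\|\phi\|_j^2\le\|\phi\|\,\|\phi\|_{2j}$, and we set $B=0$ for $|t|>R^{1/4}$. For all $t$, this yields

$$\|(b-B)\psi\|_j\le C(1+|t|)^{4m}R^{-m}\|\psi\|_p ,$$

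with $C$ and $p$ depending on $j$ and $m$. The adjoints are treated in the same way.

**Step 3 (products).** Approximate a product factor by factor and telescope the difference. The error grows polynomially in the $x_i$ and $t_i$, so it can be integrated against the measures that define $\mathcal A$. ∎

## Appendix C: Compressibility and annihilators

**Proof of Lemma 3.** First let $G$ be a finite matrix on finitely many sites. Split $\mathbb Z^d$ into finitely many sublattices, on each of which the $G_x$ have disjoint supports. Apply $\prod_xe^{isG_x}$ on one sublattice after another.

The resulting periodic state has density $\rho+s\gamma+O(s^2)$, where $\gamma=i\langle[\hat N,G]\rangle$. Its energy per site is $e(\mu)+\frac12s^2D(G)+O(s^3)$. The order of the sublattices does not matter at this order, because $\langle[[G_x,G_y],\hat H]\rangle=0$ by (A1).

Use this state, with $s=\lambda\delta$, as a trial state at $\mu+\delta$:

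$$e(\mu+\delta)\le e(\mu)-\delta\rho-\delta^2\big(\lambda\gamma-\tfrac12\lambda^2D(G)\big)+O(\delta^3).$$

Adding the inequalities for $\pm\delta$ gives $\kappa\ge2\lambda\gamma-\lambda^2D(G)$ for all real $\lambda$, which is (4). Truncation extends it to local $G$, and Lemma 2 extends it to $\mathcal A$.

Now take $G=\hat Y[\chi_\eta]$. Then $|\gamma|=2\beta$ and $D(G)=\varrho_{\hat Y\hat Y}[\omega\chi_\eta^2](0)$. Since $Z_{\hat Y}\le2(Z_{\hat b}+Z_{\hat b^\dagger})$, Eq. (3) bounds $D(G)$ by $4\varrho_{\hat b^\dagger\hat b^\dagger}[\omega\chi_\eta^2](0)$. This proves (5). ∎

**Proof of Lemma 4.** Let $C\Omega=0$ and $G=(C+C^\dagger)[\chi_\eta]$. Since $Z_C=0$, Eq. (3) shows that $\varrho_{C^\dagger C^\dagger}[f]$ is monotone in $f$. Therefore

$$D(G)=2\varrho_{C^\dagger C^\dagger}[\omega\chi_\eta^2](0)\le2\eta\,\varrho_{C^\dagger C^\dagger}[1](0).$$

On the other hand, $\langle[\hat N,G]\rangle=\langle[\hat N,C+C^\dagger]\rangle$ does not depend on $\eta$. Letting $\eta\to0$ in (4) shows that it vanishes. Repeating the argument with $iC$ gives

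$$\langle[\hat N,C]\rangle=0\quad\text{for every annihilator }C.\tag{C1}$$

For any polynomial $A$, the product $AC$ is also an annihilator. So (C1) gives $\langle A[\hat N,C]\rangle=0$, and hence $[\hat N,C]\Omega=0$.

Iterating, the charge components $C^{(j)}$ satisfy $\sum_jj^mC^{(j)}\Omega=0$ for all $m\ge0$. There are finitely many of them, so each $C^{(j)}\Omega$ vanishes. ∎

## Appendix D: Shape of the spectrum

Steps 1–4 prove Theorem 1, and Step 5 proves the Corollary.

**Step 1 (additivity).** Take two points of $\Sigma$. By filtering polynomials, we find $A,B\in\mathcal A$ with $A\Omega\ne0$ and $B\Omega\ne0$, whose transfers lie in arbitrarily small neighborhoods of these points. The vector $A_xB\Omega$ has spectral support near their sum. By Lemma 2,

$$\|A_xB\Omega\|^2=\langle(A^\dagger A)_xB^\dagger B\rangle+o(1)\qquad(|x|\to\infty).$$

By ergodicity, the spatial mean of the right side is $\|A\Omega\|^2\|B\Omega\|^2>0$. So $A_xB\Omega\ne0$ for some $x$. Since $\Sigma$ is closed, (a) follows.

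**Step 2 (edge).** Let $u$ be a real smooth function of momentum, concentrated near $k$, with $\int u^2\,d^dk/(2\pi)^d=1$. For $V=\hat n_0$ or $V=\hat Y$, the translates of $V$ commute. Hence

$$S_V:=\|V[u]\Omega\|^2=\|V[u]^\dagger\Omega\|^2 .$$

The relation $|\langle[\hat n_0[u]^\dagger,\hat Y[u]]\rangle|=2\beta$ gives $S_{\hat n}S_{\hat Y}\ge\beta^2$. Moreover,

$$\Big(\inf_{\operatorname{supp}u}\omega_0+\inf_{-\operatorname{supp}u}\omega_0\Big)S_V\le\big\langle[V[u]^\dagger,[\hat H,V[u]]]\big\rangle .$$

Let the support of $u$ shrink to $k$. For $V=\hat n_0$, the right side tends to

$$\sum_i2(1-\cos k_i)\langle\hat b_0^\dagger\hat b_{e_i}+\text{H.c.}\rangle\le2\rho t_k .$$

For $V=\hat Y$, it tends to $2(t_k+g)$. Multiplying the two inequalities and using the lower semicontinuity of $\omega_0$ gives (7).

By Step 1, $\omega_0$ is subadditive. Combined with (7), this gives $|\omega_0(k)-\omega_0(k')|\le C|k-k'|$.

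**Step 3 (filling).** There are points $(k_j,\omega_j)\in\Sigma$ with $\omega_j>0$ that tend to $(0,0)$. If $\kappa<\infty$, this follows from (3) and (5): the density in (5) is positive near $k=0$, and only frequencies in $(0,\eta)$ contribute to it. If $\Omega$ spans the kernel, it follows from (7), since no vector with nonzero momentum has energy zero.

Adding $(-k_j,\omega_0(-k_j))$ gives points $(0,\lambda_j)\in\Sigma$ with $0<\lambda_j\to0$. Their integer multiples are dense in $\{0\}\times[0,\infty)$, so this half-line lies in $\Sigma$. Adding it to $(k,\omega_0(k))$ proves (6).

**Step 4 (dichotomy).** With inversion symmetry, $(k,\omega)\in\Sigma$ implies $(0,2\omega)\in\Sigma$. If arbitrarily small $\omega>0$ occur, the end of Step 3 gives (6).

Otherwise some interval $(0,\Delta)$ is free of spectrum. Let $\theta(\omega)$ rise smoothly from $0$ to $1$ inside it. If $\Omega$ spans the kernel, then

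$$\langle AB_x\rangle-\langle A\rangle\langle B\rangle=\langle[A,B[\theta]_x]\rangle ,$$

which decays rapidly by Lemma 2. This proves (c).

**Step 5 (finite systems).** It suffices to prove the claim along a subsequence of any given sequence of sizes.

By the Perron-Frobenius theorem, $\Omega_L$ is translation invariant. Step 3 of Appendix A applies to it with uniform constants, so a subsequence converges locally with all moments. Using periodic states as trial states on the torus, with a boundary error $O(L^{d-1})$, shows that the limit has energy per site $e(\mu)$.

Decompose the limit into ergodic states $\alpha$ [14]. Almost all of them have finite moments and energy per site at least $e(\mu)$, so almost all are ground states.

Let $\hat b_\Lambda$ be the mean of $\hat b_x$ over a cube $\Lambda$. Condensation bounds $\langle\hat b_\Lambda^\dagger\hat b_\Lambda\rangle$ below, uniformly in $\Lambda$. Hence $\int|\beta_\alpha|^2d\alpha>0$. By Theorem 1, $(0,\omega)\in\Sigma_\alpha$ whenever $\beta_\alpha\neq0$.

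In such a state, $\hat b_\Lambda A\Omega\to\beta_\alpha A\Omega$ as $\Lambda$ grows, for every polynomial $A$. The analogous statement holds for $\hat b_\Lambda^\dagger$. So the countably many monomials of charge zero already generate a dense subspace. Given a neighborhood $O$ of $(0,\omega)$, one such monomial $A$ has $\int Z_A^\alpha(O)\,d\alpha>0$.

The moments of the finite-volume measures,

$$\int e^{-ikx}\omega^p\,dZ_A^L=\langle A^\dagger(\mathcal L^pA)_x\rangle_L ,$$

converge to those of $\int Z_A^\alpha\,d\alpha$. By (2), they determine that measure, through the analytic functions $s\mapsto\int e^{-ikx}\cos(s\sqrt\omega)\,dZ$. Thus $Z_A^L$ converges weakly, and $Z_A^L(O)>0$ for large $L$. Since $A$ has charge zero, the Corollary follows. ∎

## Appendix E: Soft phonon theorem

We prove Theorem 3. Let $\tilde n=\hat n_0[u\chi_\eta]$. Here $u(k)$ is real, even and equal to one near $k=0$, and the filter is supported in the window where the density has its isolated phonon. Then $\tilde n$ is Hermitian, $\tilde n\Omega$ lies on the graph of $\mathcal E$, and $\sum_x[\tilde n_x,\cdot\,]=[\hat N,\cdot\,]$.

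Define the smooth functions

$$\phi_q(O)=\sum_xe^{iqx}\langle[\tilde n_x,O]\rangle,\qquad\Gamma(A,B;q,p)=\sum_ye^{ipy}\phi_q([A,B_y]).$$

Filtering $B$ by $v(k)$ multiplies $\Gamma$ by $v(p)$. Filtering $A$ by $v(k)$ multiplies it by $v(-p-q)$.

We call a smooth function *flat* if its Taylor series at the origin vanishes. We call an operator *null* if it is the sum of an annihilator and the adjoint of an annihilator. The derivation $\mathcal L$ preserves null operators.

**Step 1 (null operators).** Insert the spectral resolution into the two terms of $\phi_q(O)$. Replacing $O$ by $\mathcal LO$ multiplies the term $\langle\tilde n_xO\rangle$ by $\mathcal E(-q)$, and the term $\langle O\tilde n_x\rangle$ by $-\mathcal E(q)$. For small $q$, therefore,

$$\phi_q\big((\mathcal L+\mathcal E(q))(\mathcal L-\mathcal E(-q))O\big)=0 .\tag{E1}$$

For an annihilator $C$, the first term is absent, so $\phi_q(\mathcal LC)=-\mathcal E(q)\phi_q(C)$.

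Suppose that $\phi_q(C)$ has a lowest nonzero Taylor term $F_j(q)$, of degree $j$. Then $c|q|F_j(q)$ is the leading Taylor term of a smooth function, so it is a homogeneous polynomial of degree $j+1$. But its parity is $(-1)^j$, which is a contradiction. Hence $\phi_q(C)$ is flat.

By complex conjugation, $\phi_q$ is flat on all null operators. If $[A,B_y]$ is null for every $y$, termwise differentiation shows that $\Gamma(A,B;q,p)$ is flat in $q$.

**Step 2 (operators on the phonon line).** Fix a small $p\ne0$. Let $v(k)$ be a real even bump function that equals one near $\pm p$ and is supported close to these points. Call $B$ a *creator* if $B^\dagger\Omega=0$ and $B\Omega$ lies on the graph of $\mathcal E$ over $\operatorname{supp}v$. We claim that for any two creators,

$$\Gamma(A^\dagger,B;q,\pm p)\ \text{is flat in }q.\tag{E2}$$

Let $\bar{\mathcal E}$ be a smooth real function that agrees with $\mathcal E$ on $\operatorname{supp}v$. Then $\mathcal LB-B[\bar{\mathcal E}]$ is an annihilator and $B[\bar{\mathcal E}]$ is a creator. The same holds for $A$. A commutator of two annihilators is an annihilator, so

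$$\mathcal L[A^\dagger,B_y]=[A^\dagger,B[\bar{\mathcal E}]_y]-[A[\bar{\mathcal E}]^\dagger,B_y]+\text{null}.$$

Up to flat functions, each application of $\mathcal L$ therefore multiplies $\Gamma(A^\dagger,B;q,p)$ by $\mathcal E(p)-\mathcal E(p+q)$. Now (E1) gives, for every $m$,

$$\Big((q\cdot\nabla\mathcal E(p))^2-c^2|q|^2+o(|q|^2)\Big)\,\Gamma(A^\dagger,B;q,p)=O(|q|^m).$$

For $d\ge2$, the quadratic form in the bracket is not identically zero. Its product with a lowest nonzero Taylor term of $\Gamma$ would be a nonzero polynomial, so there is no such term. The same argument works at $-p$, which proves (E2).

**Step 3 (soft theorem).** Let $V$ be Hermitian and have the isolated phonon $\mathcal E$, with window $(r,\Delta)$. Take $p$ so small that on $\operatorname{supp}v$ we have $|k|<r$, $\mathcal E<\Delta/4$ and $u(k)\chi_\eta(\mathcal E(k))=1$. For small $q$, filtering both arguments of $\Gamma(V,\tilde n;q,p)$ by $v$ changes nothing.

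Choose a real filter $\theta(\omega)$ that is supported in $(0,\min\{\Delta/4,\eta\})$ and equals one on $\mathcal E(\operatorname{supp}v)$. Then $B=\hat n_0[v\theta]$ is a creator.

The remainder $\tilde n[v]-B-B^\dagger$ is a Hermitian annihilator, so all its commutators are null. The contribution of $B^\dagger$ is the complex conjugate of that of $B$ at $(-q,-p)$. It remains to treat $\Gamma(V[v],B;q,\pm p)$.

Take a smooth partition of unity $1=\theta_-+\theta_0+\theta_+$ in $\omega$, with the following supports.

- The function $\theta_-$ is supported in $\omega<-\Delta/2$. Then $[V[v\theta_-],B_y]$ lowers the energy, so it is an annihilator.
- The function $\theta_+$ is supported in $\omega>-\min_{\operatorname{supp}v}\mathcal E$. Then $V[v\theta_+]^\dagger\Omega=0$, because $Z_V$ has no weight below the line. So $[V[v\theta_+],B_y]$ is the adjoint of an annihilator.
- The function $\theta_0$ is supported in $(-\Delta,0)$. Then $V[v\theta_0]^\dagger$ is a creator, and (E2) applies.

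Thus $\Gamma(V,\tilde n;q,p)$ is flat in $q$ for every small $p\ne0$. Since it is jointly smooth, we conclude that

$$\Gamma(V,\tilde n;q,p)\ \text{is flat at }(q,p)=(0,0).\tag{E3}$$

**Step 4 (Ward identities).** We show that each probe in the theorem leads to a violation of (E3).

(a) Step 1 at $q=0$ gives (C1). So the conclusions of Lemma 4 and Theorem 2(a) hold here with no assumption on $\kappa$. If one linear probe has the isolated phonon $\mathcal E$, then so does $\hat X$. But

$$\Gamma(\hat X,\tilde n;0,0)=-\langle[\hat N,[\hat N,\hat X]]\rangle=-2\beta\ne0 .$$

(b) Since $\sum_x[\hat h_x,\cdot\,]=\mathcal L$, translation invariance gives, for small $q$,

$$\Gamma(\hat h,\tilde n;q,-q)=\varrho_{\hat n\hat n}[\omega\chi_\eta^2](q)=:m(q).$$

Apply the Cauchy-Schwarz inequality in (3), using that the density weight lies on the line. For small $q\neq0$,

$$\big|\varrho_{\hat n\hat Y}[\chi_\eta^2](q)\big|^2\le\frac{m(q)}{\min_\pm\mathcal E(\pm q)^2}\;\varrho_{\hat Y\hat Y}[\omega\chi_\eta^2](q).$$

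As $q\to0$, the left side tends to $4\beta^2$ and the last factor stays bounded. Hence $m(q)\ge c'|q|^2$ with $c'>0$, so $m$ is not flat.

(c) For $V=\hat b_z^\dagger\hat b_0+\hat b_0^\dagger\hat b_z$,

$$\nabla_q\cdot\nabla_p\,\Gamma(V,\tilde n;0,0)=\sum_{x,y}x\cdot y\,\langle[\tilde n_x,[\tilde n_y,V]]\rangle .$$

Expand by the Leibniz rule. In each commutator with the operator at $z$, shift the summation variable by $z$. By Lemma 2, the shifted sums are bounded uniformly in $z$.

The only term quadratic in $z$ has both commutators acting at $z$, where each sums to $[\hat N,\cdot\,]$. The expression therefore equals

$$2|z|^2\operatorname{Re}\langle\hat b_z^\dagger\hat b_0\rangle+O(|z|).$$

The error constant depends only on the state and on $\tilde n$, and $\tilde n$ was fixed independently of $z$. So the expression is nonzero for the $z$ in the theorem. ∎
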